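\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Hypo}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\proj}{\mathbf{\Pi}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}[1]{\|#1\|_{HS}}
\newcommand{\dbl}{d_{BL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{Principal Component Analysis for Multivariate Extremes\\ with Unknown Margins}
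\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extremal dependence of a random vector is described by a spectral measure, which is defined after the margins have been transformed to a common Pareto distribution with index $\alpha$. If this transformation is known, Principal Component Analysis (PCA) of the $k$ largest observations has an error of order $k^{-1/2}$ in every dimension $d$. In practice the margins are unknown and ranks are used instead. We determine when a dimension-free guarantee is still possible.

For $\alpha\neq2$ it is impossible for every estimator. For $\alpha=2$ the usual rank-based procedure can miss the first principal component as soon as $d$ is of order $k$. However, we construct an explicit rank-based estimator of the matrix of second angular moments whose stochastic error is at most a universal multiple of $k^{-1/2}$, with subgaussian tails. This rate is optimal, and no smoothness of the copula and no relation between $d$ and the sample size are needed. Moreover, all low-dimensional projections of the limit measure can be estimated simultaneously at dimension-free rates. If the spectral measure is supported by a $p$-dimensional subspace, it is thus recovered from ranks at the rate of a $p$-dimensional problem.

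\medskip
\noindent{\bf MSC primary} 62G32; {\bf secondary} 62H25, 62C20.
\end{abstract}

\section{Introduction}

An analysis of the extremes of a random vector $X=(X^1,\ldots,X^d)$ usually begins by putting its components on a common scale. We assume throughout that the marginal distribution functions $F_j$ are continuous. For a chosen $\alpha>0$, the vector
\[
Y^{(\alpha)}:=\big((1-F_j(X^j))^{-1/\alpha}\big)_{1\le j\le d}
\]
then has Pareto$(\alpha)$ margins. The standard model assumption is that it is regularly varying: with $\|\cdot\|$ denoting the Euclidean norm,
\begin{equation}\label{eq:rv}
\mathcal L\bigg(\frac{\|Y^{(\alpha)}\|}{t},\frac{Y^{(\alpha)}}{\|Y^{(\alpha)}\|}\;\bigg|\;\|Y^{(\alpha)}\|>t\bigg)\xrightarrow[t\to\infty]{}\mathrm{Pareto}(\alpha)\otimes H^{(\alpha)}
\end{equation}
weakly, for some probability measure $H^{(\alpha)}$ on the unit sphere, the spectral measure. If $d$ is large and only a few observations are extreme, one has to reduce the dimension before estimating it. PCA for extremes does so by means of the leading eigenvectors of
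\[
\Sigma^{(\alpha)}:=\int\theta\theta^\top H^{(\alpha)}(d\theta).
\]
We ask whether this programme can be carried out in arbitrary dimension when the $F_j$ are unknown.

\subsection{Regular variation with index two}
Whether \eqref{eq:rv} holds does not depend on $\alpha$, and the choice of $\alpha$ is often regarded as a matter of convenience. It will turn out to be decisive. For $\alpha=2$ we drop the superscript and write $Y$, $H$ and $\Sigma$. Let $\mu$ be the image of $2s^{-3}ds\otimes H(d\theta)$ under $(s,\theta)\mapsto s\theta$. Since $t^2\PP\{Y^j>t\}=1$ and $\sum_j\int\theta_j^2\,dH=1$, condition \eqref{eq:rv} gives
\begin{equation}\label{eq:mu}
\frac{t^2}{d}\,\PP\{Y/t\in B\}\longrightarrow\mu(B)
\end{equation}
for $\mu$-continuity sets $B$ bounded away from the origin. Up to the factor $d$, the matrix $\Sigma$ is the tail pairwise dependence matrix of \citet{CT19}, which builds on the extremal dependence measure studied by \citet{LR12}.

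\subsection{Dimensionality reduction and ranks, a brief overview}
\citet{DS21} analyzed PCA of the angles of the $k$ largest observations of a regularly varying vector. They proved that the empirical reconstruction error of $p$-dimensional subspaces is uniformly accurate to order $\sqrt{p/k}$, whatever the dimension. They also examined by simulation whether the projection improves estimators of the spectral measure. \citet{CHS24} extended the theory to Hilbert spaces, and \citet{D25} obtained limit distributions and an excess risk of order $1/k$ in fixed dimension. See \citet{CSW26} for a review. These results require that the regularly varying vector be observed, which in our setting means that the margins are known.

Less is known when the margins are estimated by ranks. Asymptotic normality of the rank-based empirical spectral measure was established for $d=2$ by \citet{EHP01} and \citet{ES09}, and its consistency in fixed dimension was shown by \citet{JW20}. The concentration bounds of \citet{CJLSS23} hold in any dimension, but grow polynomially with $d$. \citet{BCEV26} allow $d$ to grow exponentially, for collections of low-dimensional margins of a sufficiently smooth stable tail dependence function. For a geodesic variant of PCA in fixed dimension, \citet{QZ26} prove consistency with ranks and a central limit theorem with known margins. \citet{BB26} name convergence results for a rank-based tail pairwise dependence matrix as a key open problem. We are not aware of an earlier dimension-free guarantee for PCA of extremes with unknown margins.

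\subsection{PCA from ranks and support identification}
The following hypothesis from \citet{DS21} describes the ideal case for PCA. It is assumed only where explicitly mentioned.
\begin{Hypo}\label{hyp}
The support of $H$ spans a linear subspace of dimension $p<d$.
\end{Hypo}

Let $X_1,\ldots,X_n$ be independent copies of $X$, and let $r_{ij}$ be the rank of $X_i^j$ among $X_1^j,\ldots,X_n^j$, the \emph{largest} value having rank 1. The rank-based substitute for $Y_i^j$ is $(n/r_{ij})^{1/2}$. Its relative error is of order $r_{ij}^{-1/2}$. A substantial part of the norm of one of the $k$ largest vectors may be carried by a single coordinate, whose rank is then about $1+k/d$. So if $d$ is of order $k$ or larger, the ranks do not reveal the norms of the extreme observations. But these norms are used both to select and to re-scale them.

We therefore give each entry of the matrix its own radius, in which the coordinates larger than the two under consideration are smoothly truncated. Fix a twice continuously differentiable function $w:\R\to[0,\infty)$ that vanishes outside $[1,2]$ and satisfies $\int w(t)\,dt/t=1$. For a real number $k\in[1,n]$ and $x\in(0,\infty)^d$, let
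\begin{equation}\label{eq:G}
q_j(x):=\frac kd\sum_{m=1}^d\frac1{x_j+x_m},\qquad q_{jl}:=\frac{q_j+q_l}2,\qquad
G_{jl}(x):=\frac{w(q_{jl}(x))}{d\sqrt{x_jx_l}} .
\end{equation}
With $r_i:=(r_{i1},\ldots,r_{id})$, our estimator of $\Sigma$ is
\begin{equation}\label{eq:est}
\hat\Sigma:=\sum_{i=1}^nG(r_i).
\end{equation}
It can be computed from the ranks in $O(nd^2)$ operations. Our results are as follows.
\begin{enumerate}
\item With probability at least $1-e^{-u}$, the Hilbert--Schmidt error of $\hat\Sigma$ is at most $C(\sqrt{u/k}+b)$, where $C$ is universal and $b$ measures the error in \eqref{eq:mu} at the chosen threshold (Theorem~\ref{th:main}). The risk bounds available for known margins thus hold for unknown margins too, without even a factor $\log d$.
\item All $p$-dimensional projections of $\mu$ can be estimated simultaneously at a rate that does not depend on $d$. Under Hypothesis~\ref{hyp} the same is true of $H$ (Theorem~\ref{th:proj} and Corollary~\ref{cor:H}).
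\item The rate $k^{-1/2}$ is optimal. For $\alpha\ne2$, no estimator finds the first principal component uniformly in $d$ (Theorem~\ref{th:minimax}). For $\alpha=2$, the usual rank-based procedure does not find it either (Proposition~\ref{prop:plugin}).
\end{enumerate}

\subsection{Notation and risk minimization setting}
Let $\xi_{ij}:=n(1-F_j(X_i^j))$. This variable is uniform on $(0,n)$ and is the unobservable counterpart of $r_{ij}$. Put
\[
z(x):=\big((k/(dx_j))^{1/2}\big)_{1\le j\le d},\qquad Z_i:=z(\xi_i)=\Big(\frac k{nd}\Big)^{1/2}Y_i,\qquad \hat Z_i:=z(r_i).
\]
By \eqref{eq:mu}, about $k$ of the vectors $Z_i$ lie outside the unit ball when $k/n$ is small. Define
\[
\Sigma_{n,k}:=n\E G(\xi_1),\qquad N:=\sum_{i=1}^n\un\{\|Z_i\|>1/4\},\qquad\kappa:=\frac{\E N}k .
\]
These quantities make sense without regular variation. Under \eqref{eq:rv} we measure the bias by
\begin{equation}\label{eq:b}
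b:=\sup_f\Big|\frac nk\E f(Z_1)-\int f\,d\mu\Big|,
\end{equation}
where $f$ runs through the 1-Lipschitz functions $[0,\infty)^d\to[-1,1]$ that vanish on $\{\|z\|\le1/8\}$. The number $b$ depends only on $k/n$ and the copula of $X$. By \eqref{eq:mu} it tends to 0 as $k/n\to0$, at a speed that depends on the model.

Let $\VV_p$ be the set of $p$-dimensional subspaces of $\R^d$, and $\proj_V$ the orthogonal projection onto $V$. The reconstruction risk in the limit model and its estimator are
\[
R_\infty(V):=\int\|\theta-\proj_V\theta\|^2H(d\theta)=1-\tr(\proj_V\Sigma),\qquad \hat R(V):=1-\tr(\proj_V\hat\Sigma).
\]
They are minimized over $\VV_p$ by spaces $V^*$ and $\hat V$ spanned by $p$ leading eigenvectors of $\Sigma$ and $\hat\Sigma$, respectively. The eigenvalues of $\Sigma$ are $\lambda_1\ge\dots\ge\lambda_d$, and $\hs{\cdot}$ is the Hilbert--Schmidt norm. The letters $c,C$ denote positive constants that depend at most on $w$ and may change from line to line. Any further dependence is shown by a subscript.

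\subsection{Outline}
Section~\ref{sec:bias} compares $\Sigma_{n,k}$ with $\Sigma$. The main theorem and the resulting risk bounds are proved in Section~\ref{sec:main}. Section~\ref{sec:spectral} deals with the spectral measure and Section~\ref{sec:lower} with lower bounds. The Appendix contains the counterexample for the usual procedure.

\section{Approximation of the limit risk}\label{sec:bias}

We first record how the truncation in \eqref{eq:G} controls the rows of $G$. For a symmetric matrix $A$ and $x\in(0,\infty)^d$, let
\[
|A|_{j,x}:=\Big(\sum_{l:\,x_l\ge x_j}A_{jl}^2\Big)^{1/2}.
\]
The entries of $A$ are bounded in absolute value by those of $B+B^\top$, where $B_{jl}:=|A_{jl}|\un\{x_l\ge x_j\}$. The triangle inequality, applied row by row, therefore shows that for symmetric matrices $A_i$ and arbitrary vectors $x^{(i)}$
\begin{equation}\label{eq:rows}
\Big\|\sum_iA_i\Big\|_{HS}\le2\bigg(\sum_{j=1}^d\Big(\sum_i|A_i|_{j,x^{(i)}}\Big)^2\bigg)^{1/2}.
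\end{equation}
The same holds with expectations in place of the sums over $i$.

\begin{lemma}\label{lem:basic}
Let $x\in(0,\infty)^d$.
\begin{enumerate}
\item[(i)] One has $q_j(x)\le\|z(x)\|^2$. If $x_j\le x_l$, then $q_l(x)\le q_j(x)$.
\item[(ii)] One has $\frac kd\sum_{l:\,x_l\ge x_j}x_l^{-1}\le2q_j(x)$ and $\frac kd\sum_{l:\,q_l(x)\le4}x_l^{-1}\le8$.
\item[(iii)] The $j$th row of $G(x)$ has norm at most $C(dkx_j)^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) is obvious. The first bound in (ii) follows from $1/x_l\le2/(x_j+x_l)$ for $x_l\ge x_j$. For the second, apply the first to an index $j$ that minimizes $x_j$ subject to $q_j(x)\le4$. Since $G_{jl}(x)\neq0$ implies $q_l(x)\le4$, (iii) follows.
\end{proof}

The truncation introduces no bias in the limit model. The reason is that the degree of the function $z_jz_l$ equals the tail index, so that every homogeneous radius leads to the same integral.

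\begin{proposition}\label{prop:bias}
One has $G(x)=k^{-1}g(z(x))$ for a matrix-valued function $g$ on $[0,\infty)^d$ that vanishes on the unit ball and is bounded by $C$ and $C$-Lipschitz with respect to $\hs\cdot$. Under \eqref{eq:rv}, $\int g\,d\mu=\Sigma$ and
\[
\hs{\Sigma_{n,k}-\Sigma}\le Cb,\qquad\kappa\le64+8b .
\]
\end{proposition}
\begin{proof}
Let $h(s,t):=s^2t^2/(s^2+t^2)$, with $h(0,0):=0$. As a function of $z=z(x)$ we have $q_j=\sum_mh(z_j,z_m)$, and $g_{jl}(z)=z_jz_lw(q_{jl})$. By continuity it suffices to prove the bounds on $g$ for $z\in(0,\infty)^d$. The entry $g_{jl}$ and its derivative vanish unless $j,l\in J:=\{m:q_m\le4\}$, and $\sum_{m\in J}z_m^2\le8$ by Lemma~\ref{lem:basic}(ii). Hence $\hs g\le C$. By Lemma~\ref{lem:basic}(i), $g$ vanishes on the unit ball.

Since $0\le\partial_th\le2\sqrt h$ and $0\le s\,\partial_sh\le2h$, the derivative of $q_j$ in a direction $v$ is at most $2\sqrt{q_j}\|v\|+2q_j|v_j|/z_j$ in absolute value. The derivative of $g_{jl}$ is thus bounded by
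\[
C\,\un\{j,l\in J\}\big(|v_j|z_l+z_j|v_l|+z_jz_l\|v\|\big),
\]
and the matrix with these entries has norm at most $C\|v\|$.

As $q_{jl}$ is homogeneous of degree 2 in $z$ and positive if $z_jz_l>0$,
\[
\int_0^\infty g_{jl}(s\theta)\,2s^{-3}ds=\theta_j\theta_l\int_0^\infty w(t)\frac{dt}t=\theta_j\theta_l .
\]
This proves $\int g\,d\mu=\Sigma$. To bound the bias, apply \eqref{eq:b} to $C^{-1}\tr(Ag)$ for all $A$ with $\hs A=1$. To bound $\kappa$, apply it to $\frac18\min(1,(8\|z\|-1)_+)$.
\end{proof}

\section{Uniform risk bounds}\label{sec:main}

We now state the main result. Its first part holds for every copula.

\begin{theorem}\label{th:main}
For every distribution on $\R^d$ with continuous margins and all $1\le u\le k\le n$,
\begin{equation}\label{eq:main}
\PP\bigg\{\hs{\hat\Sigma-\Sigma_{n,k}}>C\sqrt{\frac{(1+\kappa)u}k}\bigg\}\le e^{-u},\qquad
\E\hs{\hat\Sigma-\Sigma_{n,k}}^2\le C\,\frac{1+\kappa}k .
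\end{equation}
If \eqref{eq:rv} holds, then
\begin{equation}\label{eq:main2}
\PP\Big\{\hs{\hat\Sigma-\Sigma}>C\big(\sqrt{u/k}+b\big)\Big\}\le e^{-u},\qquad
\E\hs{\hat\Sigma-\Sigma}^2\le C(k^{-1}+b^2).
\end{equation}
\end{theorem}

Since $d$ is unrestricted, some marginal empirical distribution functions may be far from the truth, and we cannot work on an event where all of them are accurate. Instead we treat the mean of $\hat\Sigma$ by a Taylor expansion, and its fluctuations by a deterministic bound on the effect of deleting one observation.

Conditionally on $\xi_1=x$, the rank $r_{1m}$ is distributed as $1+\mathrm{Bin}(n-1,x_m/n)$. Standard binomial moment bounds and Chernoff's inequality give, under this conditioning and for all $s\ge1$,
\begin{equation}\label{eq:bin}
\begin{gathered}
0\le\E r_{1m}-x_m\le1,\qquad\|r_{1m}-x_m\|_{L_s}\le C_s(1+\sqrt{x_m}),\\
\PP\{r_{1m}<x_m/2\}\le e^{-x_m/8},\qquad\|x_m/r_{1m}\|_{L_s}\le C_s .
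\end{gathered}
\end{equation}
The last bound follows from the preceding one and $r_{1m}\ge1$.

\begin{lemma}\label{lem:mean}
$\hs{\E\hat\Sigma-\Sigma_{n,k}}\le Ck^{-1/2}$.
\end{lemma}
\begin{proof}
Condition on $\xi_1=x$, and let $\delta:=r_1-x$ and $A(x):=\E(G(r_1)\mid\xi_1=x)-G(x)$. Fix $j,l$ with $1\le x_j\le x_l$. For $h\in\{j,l\}$ and $1\le m\le d$, put $\eta_{hm}:=(\delta_h+\delta_m)/(x_h+x_m)$. By \eqref{eq:bin}, uniformly for $t\in[0,1]$,
\begin{equation}\label{eq:eta}
|\E\eta_{hm}|\le2/x_j,\qquad\|\eta_{hm}\|_{L_s}\le C_sx_j^{-1/2},\qquad\|(1+t\eta_{hm})^{\pm1}\|_{L_s}\le C_s .
\end{equation}
For the negative power we used $(1+t\eta_{hm})^{-1}\le\max(1,x_h/r_{1h},x_m/r_{1m})$.

With $q:=q_{jl}(x)$ we may write
\[
q_{jl}(x+t\delta)=qL(t),\qquad L(t):=\sum_{h,m}\frac{\pi_{hm}}{1+t\eta_{hm}},
\]
where the non-random weights $\pi_{hm}\ge0$ sum to 1. By Jensen's inequality, $1/L(t)\le\sum\pi_{hm}(1+t\eta_{hm})$. Hence \eqref{eq:eta} and the inequalities of Minkowski and H\"older yield
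\[
\|1/L(t)\|_{L_s}\le C_s,\qquad\|L'(t)\|_{L_s}\le C_sx_j^{-1/2},\qquad\|L''(t)\|_{L_s}\le C_sx_j^{-1}.
\]
No information on the dependence between the coordinates is needed here.

Now $G_{jl}(x+t\delta)=d^{-1}(x_jx_l)^{-1/2}\psi(t)$ with
\[
\psi(t):=(1+t\eta_{jj})^{-1/2}(1+t\eta_{ll})^{-1/2}\,w(qL(t)).
\]
Because $w$ is supported by $[1,2]$, one has $q^i|w^{(i)}(qL)|\le Cq^{-1/2}L^{-i-1/2}$ for $i=0,1,2$. The derivative $\psi'(0)$ is thus a linear combination of the $\eta_{hm}$ with non-random coefficients whose absolute values sum to at most $Cq^{-1/2}$. Each term of $\psi''(t)$ contains either the factor $L''(t)$, or two factors taken from $\eta_{jj},\eta_{ll},L'(t)$. By H\"older's inequality,
\[
|\E\psi(1)-\psi(0)|\le|\E\psi'(0)|+\sup_{0\le t\le1}\E|\psi''(t)|\le Cq^{-1/2}x_j^{-1}.
\]
Since $q\ge q_j(x)/2$, Lemma~\ref{lem:basic}(ii) shows that for $x_j\ge1$
\[
|A(x)|_{j,x}\le\frac{C}{d\,x_j^{3/2}q_j(x)^{1/2}}\Big(\sum_{l:\,x_l\ge x_j}\frac1{x_l}\Big)^{1/2}\le C(dk)^{-1/2}x_j^{-3/2}.
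\]
For $x_j<1$, Lemma~\ref{lem:basic}(iii) and $r_{1j}\ge1$ give $|A(x)|_{j,x}\le C(dk)^{-1/2}x_j^{-1/2}$. Therefore
\[
n\E|A(\xi_1)|_{j,\xi_1}\le C(dk)^{-1/2}\int_0^\infty\min(t^{-1/2},t^{-3/2})\,dt ,
\]
and \eqref{eq:rows}, applied to $\E\hat\Sigma-\Sigma_{n,k}=n\E A(\xi_1)$, completes the proof.
\end{proof}

To obtain subgaussian tails, we damp the ranks below $u$. This is only a device for the proof. Let $a(t):=\sqrt t/(t+u)$, so that
\begin{equation}\label{eq:a}
a(t)^2\le\min\Big(\frac1t,\frac1{4u}\Big),\qquad|ta'(t)|\le\frac{a(t)}2,\qquad\sum_{\nu=1}^\infty\frac{a(\nu)}\nu\le\int_0^\infty\frac{dt}{\sqrt t(t+u)}=\frac\pi{\sqrt u}.
\end{equation}
Define $G^u_{jl}(x):=d^{-1}a(x_j)a(x_l)w(q_{jl}(x))$ and $\hat\Sigma^u:=\sum_iG^u(r_i)$. For $x_j\le x_l$ we have $0\le G_{jl}-G^u_{jl}\le2uG_{jl}/(x_j+u)$. As $r_{1j},\ldots,r_{nj}$ is a permutation of $1,\ldots,n$, it follows from \eqref{eq:rows}, Lemma~\ref{lem:basic}(iii) and \eqref{eq:a} that
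\begin{equation}\label{eq:damp}
\hs{\hat\Sigma-\hat\Sigma^u}\le C\sqrt{u/k}.
\end{equation}
Let $\hat\Sigma^u_{-h}$ be the same statistic for the sample without $X_h$, with recomputed ranks and unchanged $k$. Put
\[
D_h:=\hs{\hat\Sigma^u-\hat\Sigma^u_{-h}},\qquad M:=\frac1d\sum_{i=1}^n\sum_{j=1}^d\un\{q_j(r_i)\ge1/2,\ \|Z_i\|\le1/4\}.
\]
The variable $M$ accounts for observations that look extreme only because of errors in the ranks. The next lemma is the core of the proof.

\begin{lemma}\label{lem:delete}
Almost surely,
\[
\max_{1\le h\le n}D_h\le\frac C{\sqrt{ku}},\qquad D:=\sum_{h=1}^nD_h^2\le C\Big(\frac N{k^2}+\frac M{ku}\Big).
\]
\end{lemma}
\begin{proof}
Deleting $X_h$ replaces $r_i$, for $i\ne h$, by $r_i-\delta_i^h$, where $\delta^h_{im}:=\un\{r_{hm}<r_{im}\}$. Let
\[
I_{ij}:=\un\{1/2\le q_j(r_i)\le4\},\qquad
\eps^h_{ij}:=\frac{\delta^h_{ij}}{r_{ij}}+\frac kd\sum_{m=1}^d\frac{\delta^h_{ij}+\delta^h_{im}}{(r_{ij}+r_{im})^2},\qquad e^h_{ijl}:=\eps^h_{ij}+\eps^h_{il}.
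\]
Since $\delta^h_{im}\le1$ and $\sum_h\delta^h_{im}\le r_{im}$, we have $\eps^h_{ij}\le(1+2q_j(r_i))/r_{ij}$ and $\sum_h\eps^h_{ij}\le1+q_j(r_i)$. If $I_{ij}=1$ and $r_{il}\ge r_{ij}$, then $q_l(r_i)\le q_j(r_i)\le4$, and so
\begin{equation}\label{eq:e}
\max_he^h_{ijl}\le18/r_{ij},\qquad\sum_he^h_{ijl}\le10 .
\end{equation}

Every point $x$ of the segment from $r_i$ to $r_i-\delta^h_i$ satisfies $r_{im}/2\le x_m\le r_{im}$ for all $m$. Hence $q_{jl}(r_i)\le q_{jl}(x)\le2q_{jl}(r_i)$. For $r_{il}\ge r_{ij}$, the entry $G^u_{jl}$ thus vanishes on the whole segment unless $I_{ij}=1$. Differentiating along the segment and using \eqref{eq:a}, we obtain for such $j,l$
\[
|G^u_{jl}(r_i)-G^u_{jl}(r_i-\delta^h_i)|\le C\beta_{ij}\,y_{ijl}\,e^h_{ijl},
\]
where $\beta_{ij}:=I_{ij}a(r_{ij})$ and $y_{ijl}:=I_{ij}\un\{r_{il}\ge r_{ij}\}/(d\sqrt{r_{il}})$. Likewise $G^u_{jl}(r_i)\le C\beta_{ij}y_{ijl}$. By Lemma~\ref{lem:basic}(ii), $\sum_ly_{ijl}^2\le8/(dk)$. Consequently,
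\begin{equation}\label{eq:Dh}
D_h^2\le\frac C{dk}\sum_j\beta_{hj}^2+C\sum_{j,l}\Big(\sum_i\beta_{ij}y_{ijl}e^h_{ijl}\Big)^2 .
\end{equation}
The first term is at most $C/(ku)$ by \eqref{eq:a}. By \eqref{eq:e} and the triangle inequality, the second is at most $Ck^{-1}(\sum_\nu a(\nu)/\nu)^2\le C/(ku)$. This proves the first assertion.

For the second, note that \eqref{eq:e} implies
\[
\sum_he^h_{ijl}e^h_{i'jl}\le\frac{180}{\max(r_{ij},r_{i'j})}\qquad\text{whenever }y_{ijl}y_{i'jl}\ne0 .
\]
Moreover, $\sum_ly_{ijl}y_{i'jl}\le8/(dk)$. Expand the square in \eqref{eq:Dh} and sum over $h$ to get
\[
D\le\frac C{dk}\sum_j\bigg(\sum_i\beta_{ij}^2+\sum_{i,i'}\frac{\beta_{ij}\beta_{i'j}}{\max(r_{ij},r_{i'j})}\bigg)\le\frac C{dk}\sum_{i,j}\beta_{ij}^2 .
\]
The last step uses that $i\mapsto r_{ij}$ is injective, together with the Hilbert-type inequality $\sum_{\nu,\nu'\ge1}s_\nu s_{\nu'}/\max(\nu,\nu')\le4\sum_\nu s_\nu^2$ \citep[Theorem 341]{HLP52}.

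Finally, Lemma~\ref{lem:basic}(ii) gives $d^{-1}\sum_j\beta_{ij}^2\le8/k$ for every $i$. We use this bound if $\|Z_i\|>1/4$, and $\beta_{ij}^2\le I_{ij}/(4u)$ otherwise. Thus $d^{-1}\sum_{i,j}\beta_{ij}^2\le8N/k+M/(4u)$.
\end{proof}

\begin{lemma}\label{lem:M}
$\E\exp(M/128)\le C$.
\end{lemma}
\begin{proof}
Fix $j$ and condition on $\xi_1=x$ with $\|z(x)\|\le1/4$, so that $q_j(x)\le1/16$. Let $E_l$ be the event $\{r_{1j}+r_{1l}<(x_j+x_l)/4\}$. Applying \eqref{eq:bin} to the larger of $x_j$ and $x_l$, we get
\[
\PP(E_l)\le e^{-(x_j+x_l)/16}\le\frac{32\,e^{-x_j/32}}{x_j+x_l}.
\]
Since $q_j(r_1)\le\frac14+\frac k{2d}\sum_l\un_{E_l}$, Markov's inequality shows that
\[
\PP\{q_j(r_1)\ge1/2\}\le64q_j(x)e^{-x_j/32}\le4e^{-x_j/32}.
\]
Also $\PP\{r_{1j}>\nu\}\le2^{-\nu}\E2^{r_{1j}}\le2^{1-\nu}e^{x_j}$ for integers $\nu\ge0$.

Now drop the conditioning, and let $M_\nu$ be the part of $M$ that stems from pairs with $r_{ij}>\nu$. Then $M\le\nu+M_\nu$, and therefore
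\[
\PP\{M>\nu+1\}\le\E M_\nu\le\int_0^{\nu/2}2^{1-\nu}e^t\,dt+\int_{\nu/2}^\infty4e^{-t/32}\,dt\le130\,e^{-\nu/64}.\qedhere
\]
\end{proof}

It remains to apply the entropy method with a random variance proxy, as presented by \citet[Chapter 6]{BLM13}; see \citet{BT12} for its use with univariate order statistics. Write $\Ent(T):=\E(T\log T)-\E T\log\E T$. Let $S$ be a bounded function of independent variables $X_1,\ldots,X_n$, and let $S_h$ be any bounded function of the variables other than $X_h$. With $\phi(t):=e^t-t-1$, Theorems 3.1, 6.6 and 4.13 of \citet{BLM13} state that
\begin{gather}
\operatorname{Var}S\le\sum_h\E(S-S_h)^2,\qquad\Ent(e^{\lambda S})\le\sum_h\E\big(e^{\lambda S}\phi(-\lambda(S-S_h))\big),\label{eq:ES}\\
\E(Ue^{\lambda S})\le\Ent(e^{\lambda S})+\E e^{\lambda S}\,\log\E e^U\quad\text{for all bounded }U.\label{eq:dual}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{th:main}]
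Let $S:=\hs{\hat\Sigma^u-\E\hat\Sigma^u}$. By Lemma~\ref{lem:mean} and \eqref{eq:damp},
\[
\hs{\hat\Sigma-\Sigma_{n,k}}\le S+C\sqrt{u/k}.
\]
The variance bound in \eqref{eq:ES}, applied to each entry of $\hat\Sigma^u$, and Lemmas~\ref{lem:delete} and~\ref{lem:M} give $\E S^2\le\E D\le C(1+\kappa)/k$. For $u=1$ this is the moment bound in \eqref{eq:main}.

Next let $S_h:=\hs{\hat\Sigma^u_{-h}-\E\hat\Sigma^u}$, so that $|S-S_h|\le D_h$, and put $\lambda_0:=c\sqrt{ku/(1+\kappa)}$. If $c$ is small enough, Lemma~\ref{lem:delete} shows that
\[
\lambda_0\max_hD_h\le1,\qquad4\lambda_0^2D\le\frac1{128}\Big(\frac{uN}{k(1+\kappa)}+M\Big).
\]
The variable $N$ is binomial with mean $\kappa k$, so $\log\E e^{tN}\le2t\kappa k$ for $t\in[0,1]$. Since $u\le k$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:M} yield $\Lambda:=\log\E\exp(2\lambda_0^2D)\le Cu$.

Let $0<\lambda\le\lambda_0$. We have $\phi(t)\le t^2$ on $[-1,1]$, so \eqref{eq:ES} and \eqref{eq:dual} with $U=2\lambda_0^2D$ give
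\[
\Ent(e^{\lambda S})\le\lambda^2\E(De^{\lambda S})\le\frac{\lambda^2}{2\lambda_0^2}\big(\Ent(e^{\lambda S})+\Lambda\E e^{\lambda S}\big).
\]
It follows that
\[
\frac d{d\lambda}\,\frac{\log\E e^{\lambda S}}\lambda=\frac{\Ent(e^{\lambda S})}{\lambda^2\E e^{\lambda S}}\le\frac\Lambda{\lambda_0^2}.
\]
Integration over $(0,\lambda_0]$ shows that $\log\E e^{\lambda_0(S-\E S)}\le\Lambda$. Hence, with probability at least $1-e^{-u}$,
\[
S\le\E S+(\Lambda+u)/\lambda_0\le C\sqrt{(1+\kappa)u/k}.
\]
This proves \eqref{eq:main}. Assertion \eqref{eq:main2} follows from Proposition~\ref{prop:bias}, because $\sqrt{bu/k}\le b+\sqrt{u/k}$.
\end{proof}

The consequences for PCA follow by standard perturbation arguments.

\begin{cor}\label{cor:risk}
Assume \eqref{eq:rv}, let $1\le u\le k$ and put $\Delta:=C(\sqrt{u/k}+b)$. With probability at least $1-e^{-u}$, simultaneously for all $p<d$,
\[
\sup_{V\in\VV_p}|\hat R(V)-R_\infty(V)|\le\sqrt p\,\Delta,\qquad R_\infty(\hat V)-R_\infty(V^*)\le\sqrt{2p}\,\Delta,
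\]
and, if $\gamma:=\lambda_p-\lambda_{p+1}>0$,
\[
\hs{\proj_{\hat V}-\proj_{V^*}}\le2\Delta/\gamma,\qquad R_\infty(\hat V)-R_\infty(V^*)\le2\Delta^2/\gamma .
\]
\end{cor}
\begin{proof}
We show that the bounds always hold with $\hs{\hat\Sigma-\Sigma}$ in place of $\Delta$. The first is the Cauchy--Schwarz inequality. Let $A:=\proj_{V^*}-\proj_{\hat V}$. Then $\hs A^2\le2p$ and $\tr(A\hat\Sigma)\le0$, so the excess risk satisfies $\tr(A\Sigma)\le\hs A\hs{\hat\Sigma-\Sigma}$. If $v_i$ are the eigenvectors of $\Sigma$ and $s_i:=\|\proj_{\hat V}v_i\|^2$, then $\sum_{i\le p}(1-s_i)=\sum_{i>p}s_i=\hs A^2/2$. Hence
\[
\tr(A\Sigma)=\sum_{i\le p}\lambda_i(1-s_i)-\sum_{i>p}\lambda_is_i\ge\gamma\hs A^2/2,
\]
which gives the remaining bounds.
\end{proof}

\begin{remark}
The entry $\Sigma_{jl}$ is determined by the distribution of $(X^j,X^l)$, so one could also threshold each pair separately at the marginal level $k/n$. Such an estimator uses observations whose norm is not large. Its bias is governed by all the bivariate limit relations and is not controlled by $b$. Theorem~\ref{th:main} requires the limit model to be accurate only above a radial threshold, as does the theory for known margins.
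\end{remark}

\section{Estimation of the spectral measure}\label{sec:spectral}

The purpose of finding a subspace is to estimate the extremal dependence within it. As the full norms are not reliable, we project first and threshold afterwards. The spectral measure of the image of $\mu$ under $\proj_V$ and its rank-based estimator are the finite measures
\[
H_V:=\int\|\proj_V\theta\|^2\,\delta_{\proj_V\theta/\|\proj_V\theta\|}\,H(d\theta),\qquad
\hat H_V:=\frac1k\sum_{i=1}^n\|\proj_V\hat Z_i\|^2\,w\big(\|\proj_V\hat Z_i\|^2\big)\,\delta_{\proj_V\hat Z_i/\|\proj_V\hat Z_i\|},
\]
where $\delta_y$ is the Dirac measure at $y$. Let $\dbl(H_1,H_2):=\sup_\varphi|\int\varphi\,dH_1-\int\varphi\,dH_2|$, the supremum being taken over all 1-Lipschitz functions from the sphere to $[-1,1]$. Put
\[
\eps_p(k):=k^{-1/(p-1)}\quad\text{if }p\ge4,\qquad\eps_p(k):=k^{-1/2}(\log ek)^{3/2}\quad\text{if }p\le3 .
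\]
Apart from the logarithmic factor, this is the usual rate for the empirical measure of $k$ points on the unit sphere of $\R^p$.

\begin{theorem}\label{th:proj}
Under \eqref{eq:rv}, for all $p\le d$ and $1\le k\le n$,
\[
\E\sup_{V\in\VV_p}\dbl(\hat H_V,H_V)\le C_p\big(\eps_p(k)+b\big).
\]
\end{theorem}

If $V$ is spanned by a unit vector $v$, then $H_V\{v\}=\lim_{t\to\infty}d^{-1}t^2\PP\{\langle v,Y\rangle>t\}$. So the case $p=1$ covers the tails of all linear combinations of the standardized components at once. Dimension-free bounds for one-dimensional projections of an i.i.d.\ sample are due to \citet{B24} and \citet{HRW24}. The third step below is a routine bound of that type; the new point is the control of the ranks.

\begin{proof}
Let $\psi_\varphi(y):=\|y\|^2w(\|y\|^2)\varphi(y/\|y\|)$, and let $f$ range over the functions $\psi_\varphi\circ\proj_V$. Each $f$ is bounded by $C$, vanishes on the unit ball and satisfies $|f(z)-f(z')|\le C\|\proj_V(z-z')\|$. Moreover, $\int\varphi\,d\hat H_V=k^{-1}\sum_if(\hat Z_i)$ and $\int\varphi\,dH_V=\int f\,d\mu$. We compare $\hat Z_i$ with the capped vector $Z_i^\circ:=z((\max(\xi_{ij},1))_j)$. We will use that $\sum_j\|\proj_Ve_j\|^2=p$ for the standard basis $(e_j)$.

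\emph{Step 1: ranks.} Let $y_\nu$ be the maximum of 1 and the $\nu$th smallest of $\xi_{1j},\ldots,\xi_{nj}$. The moments of the beta distribution give $\|y_\nu-\nu\|_{L_4}\le C\sqrt\nu$ and $\|y_\nu^{-1/2}\|_{L_4}\le C/\sqrt\nu$; for $\nu\le2$ the latter holds since $y_\nu\ge1$. As $|\nu^{-1/2}-y^{-1/2}|\le|y-\nu|/(\nu\sqrt y)$,
\begin{equation}\label{eq:os}
\|\nu^{-1/2}-y_\nu^{-1/2}\|_{L_2}\le C/\nu .
\end{equation}
Write $\hat Z_i-Z_i^\circ=\Delta_i'+\Delta_i''$, where $\Delta_i'$ retains the coordinates with $r_{ij}\le k$. By \eqref{eq:os}, the sums $S_j:=\sum_i|\Delta'_{ij}|$ and $B:=\sum_i\|\Delta_i''\|^2$ satisfy
\[
\|S_j\|_{L_2}\le C\sqrt{k/d}\,\log ek,\qquad\E B\le Ck\sum_{\nu>k}\nu^{-2}\le C .
\]
For every $f$,
\[
\sum_i|f(\hat Z_i)-f(Z_i^\circ+\Delta_i'')|\le C\sum_j\|\proj_Ve_j\|S_j\le C\Big(p\sum_jS_j^2\Big)^{1/2}.
\]
If $\|Z_i\|\le1/4$, then $f(Z_i^\circ+\Delta_i'')=f(Z_i^\circ)=0$ unless $\|\Delta_i''\|\ge3/4$. Hence
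\[
\sum_i|f(Z_i^\circ+\Delta_i'')-f(Z_i^\circ)|\le C(\sqrt{NB}+B).
\]
Altogether, $\E\sup_fk^{-1}\sum_i|f(\hat Z_i)-f(Z_i^\circ)|\le Ck^{-1/2}(\sqrt p\log ek+\sqrt\kappa)$.

\emph{Step 2: bias.} For every $f$,
\[
\Big|\frac nk\E f(Z_1^\circ)-\int f\,d\mu\Big|\le Cb+\frac Ck\sum_j\|\proj_Ve_j\|\sqrt{\frac kd}\int_0^1\frac{dt}{\sqrt t}\le Cb+C\sqrt{\frac pk}.
\]

\emph{Step 3: fluctuations.} By symmetrization, it suffices to bound $\E\sup_f|\sum_i\sigma_if(Z_i^\circ)|$ for independent random signs $\sigma_i$. Condition on the sample. Only the $N$ indices with $\|Z_i\|>1/4$ contribute, and we may assume $N\ge1$. Let $T$ be the sum of $\|Z_i^\circ\|^2$ over these indices.

Every $f$ has the form $\psi_\varphi(Az)$, with $\varphi$ now defined on the sphere of $\R^p$, and $A\in\R^{p\times d}$ satisfying $\hs A=\sqrt p$. By the Cauchy--Schwarz inequality, the set of all $(AZ_i^\circ)_i\in\R^{pN}$ has Gaussian width at most $p\sqrt T$. We use Sudakov's inequality for this set, the entropy bound for Lipschitz functions on the sphere, and then Dudley's integral; see \citet{VW96}. With $m:=\max(p-1,2)$, the class of all $f$ has $\eps$-entropy at most $C_p(\eps^{-m}+T/(N\eps^2))$ in the empirical $L_2$ norm of the $N$ points. Truncating Dudley's integral at $k^{-1/m}$ bounds the conditional expectation by
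\[
C_p\Big(Nk^{-1/m}+\sqrt N\,k^{1/2-1/m}+(\sqrt N+\sqrt T)\log ek\Big).
\]
The coordinates with $\xi_{ij}>k$ contribute at most 1 to $\|Z_i^\circ\|^2$. Therefore
\[
\E T\le\kappa k+k\int_0^k\frac{dt}{\max(t,1)}=k(\kappa+\log ek).
\]
Taking expectations and dividing by $k$ gives the bound $C_p(1+\kappa)\eps_p(k)$. Since $\kappa\le64+8b$ and $\eps_p$ is bounded, the three steps prove the theorem.
\end{proof}

As the bound is uniform in $V$, it applies to the subspace chosen by PCA from the same data.

\begin{cor}\label{cor:H}
If \eqref{eq:rv} holds and $\gamma:=\lambda_p-\lambda_{p+1}>0$, then
\[
\E\dbl(\hat H_{\hat V},H)\le C_p\big(\eps_p(k)+b\big)+C\gamma^{-1/2}(k^{-1/2}+b)+2\sqrt{R_\infty(V^*)}.
\]
Under Hypothesis~\ref{hyp}, $\gamma=\lambda_p>0$ and the last term vanishes.
\end{cor}
\begin{proof}
Let $\tau$ be the angle between $\theta$ and $V$. The integrands of $\int\varphi\,dH$ and $\int\varphi\,dH_V$ differ at $\theta$ by at most $\sin^2\tau+2\cos^2\tau\sin(\tau/2)\le2\sin\tau$. Hence $\dbl(H_V,H)\le2\sqrt{R_\infty(V)}$. By the proof of Corollary~\ref{cor:risk}, $R_\infty(\hat V)\le R_\infty(V^*)+2\hs{\hat\Sigma-\Sigma}^2/\gamma$. Now apply Theorems~\ref{th:main} and~\ref{th:proj}.
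\end{proof}

\section{Optimality and the role of the tail index}\label{sec:lower}

To separate the cost of unknown margins from the bias, we consider models in which the limit is attained exactly. Let $\mathcal P_\alpha=\mathcal P_\alpha(d,n,k)$ be the class of distributions on $\R^d$ with continuous margins for which \eqref{eq:rv} is an equality at some $t$ with $\PP\{\|Y^{(\alpha)}\|>t\}\ge k/n$. For a line $V$, let
\[
\mathcal E^{(\alpha)}(V):=\lambda_{\max}(\Sigma^{(\alpha)})-\tr(\proj_V\Sigma^{(\alpha)})
\]
be its excess risk. If the margins are known, the bounds of \citet{DS21} give an excess risk of order at most $k^{-1/2}$ on $\mathcal P_\alpha$, for all $\alpha$ and $d$. In the next theorem an estimator is any function of $X_1,\ldots,X_n$, not necessarily of the ranks alone.

\begin{theorem}\label{th:minimax}
For $16\le k\le n$ and all $d$, the estimator \eqref{eq:est} with $k/16$ in place of $k$ satisfies $\sup_{\mathcal P_2}\E\hs{\hat\Sigma-\Sigma}^2\le C/k$. Conversely, let $k\ge1$, let $d$ be even and let $n\ge n_0(\alpha,d,k)$.
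\begin{enumerate}
\item[(i)] Every estimator $\tilde\Sigma$ satisfies $\sup_{\mathcal P_2}\E\hs{\tilde\Sigma-\Sigma}^2\ge c/k$.
\item[(ii)] If $\alpha\ne2$ and $d\ge C_\alpha k^{2/\min(\alpha,1)}$, then every estimator $\tilde V$ with values in $\VV_1$ satisfies $\sup_{\mathcal P_\alpha}\E\mathcal E^{(\alpha)}(\tilde V)\ge c_\alpha$.
\item[(iii)] If $d\ge Ck^2$, then every estimator $\tilde H$ satisfies $\sup_{\mathcal P_2}\E\dbl(\tilde H,H)\ge c$.
\end{enumerate}
\end{theorem}

The proof of (iii) shows that not even the mean of $H$ can be estimated uniformly in $d$, although its second moments can. We need the following way of completing a given tail to a distribution with exact Pareto margins.

\begin{lemma}\label{lem:fill}
Let $W$ take finitely many values in $(0,\infty)^d$, with identically distributed coordinates and $m^*:=\max\|W\|\le2\min\|W\|$. Let $\rho$ be an independent Pareto$(\alpha)$ variable, $\eps:=4^\alpha k/n$ and $t:=(\eps\E W_1^\alpha)^{-1/\alpha}$. For large $n$ there is a distribution $Q$, which depends on $W$ only through $\mathcal L(W_1)$, such that
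\[
P_W:=\eps\,\mathcal L(t\rho W)+(1-\eps)Q
\]
has Pareto$(\alpha)$ margins and belongs to $\mathcal P_\alpha$. Its spectral measure is the law of $W/\|W\|$ weighted by $\|W\|^\alpha/\E\|W\|^\alpha$. The margins $Q_1$ of $Q$ satisfy, for $y\ge1$,
\begin{equation}\label{eq:Q}
(1-\eps)Q_1(y,\infty)\le\eps\,(t/y)^\alpha\,\E\big(W_1^\alpha\un\{tW_1>y\}\big).
\end{equation}
\end{lemma}
\begin{proof}
The margins of $\eps\mathcal L(t\rho W)$ have the density $\alpha y^{-\alpha-1}\E(W_1^\alpha\un\{tW_1\le y\})/\E W_1^\alpha$. For large $n$ it vanishes on $(0,1)$ and is thus dominated by the Pareto density. Let $(1-\eps)Q_1$ be the difference. Then \eqref{eq:Q} holds, and for $\eps\le1/2$ the $(1-s)$-quantile $y(s)$ of $Q_1$ is at most $\min(tm^*,(2/s)^{1/\alpha})$.

Let $Q$ be the law of $(y((U+j/d)\bmod1))_{1\le j\le d}$, where $U$ is uniform on $(0,1)$. All but one of these coordinates are at most $(2d)^{1/\alpha}$. So for large $n$ the measure $Q$ is concentrated on the ball of radius $2tm^*$. For $s\ge2tm^*$ it follows that
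\[
P_W\{y:\|y\|>s,\ y/\|y\|\in A\}=\eps(t/s)^\alpha\E\big(\|W\|^\alpha\un\{W/\|W\|\in A\}\big).
\]
For $s=2tm^*$ and $A$ the whole sphere, this is at least $4^{-\alpha}\eps=k/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minimax}]
On $\mathcal P_2$, relation \eqref{eq:mu} shows that $\PP\{\|Y\|>s\}=d/s^2$ for all $s\ge t$. Hence $t^2\le nd/k$. If $Z_1$ is defined with $k':=k/16$, its law therefore agrees with $(k'/n)\mu$ on $\{\|z\|>1/4\}$. So $\kappa=16$, and $\Sigma_{n,k'}=\Sigma$ by Proposition~\ref{prop:bias}. The upper bound now follows from \eqref{eq:main}.

For the lower bounds we use Le Cam's two-point method \citep[Chapter 2]{T09}. Split the coordinates into two halves $I_1$ and $I_2$.

(i) Let $W$ be constant on each half. It takes each of the values $(1,1)$ and $(2,2)$ with probability $(1+\eta)/4$, and each of $(1,2)$ and $(2,1)$ with probability $(1-\eta)/4$. Compare $\eta=0$ with $\eta=1/(4\sqrt k)$. The distribution $Q$ is the same in both cases, so by convexity the Kullback--Leibler divergence between the samples is at most $n\eps\eta^2=1$. The two matrices $\Sigma$ have distance $\eta/(10\sqrt2)$, which proves (i).

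(ii) Let $v_h$, for $h=1,2$, be the vector with entries 2 on $I_h$ and 1 elsewhere. Choose $h\in\{1,2\}$ and $J\in\{1,\ldots,d\}$ uniformly and independently. Let $W$ be $v_h$ with its $J$th entry replaced by $\beta_h\sqrt d$; we call this entry the spike. The two hypotheses are $(\beta_1,\beta_2)=(1,2)$ and $(\beta_1,\beta_2)=(2,1)$. For $d\ge4$, Lemma~\ref{lem:fill} applies to both, with the same $t$ and $Q$.

We first show that unknown margins hide the difference. Couple the two samples so that they differ only in the factors $\beta_h$ of the spikes. All spikes exceed $L:=t\sqrt d$. Let $E$ be the event that no column of the data matrix has two entries above $L$. With probability at least $1-n\eps(2/\sqrt d)^\alpha$, no vector $t\rho W$ in the sample has an entry above $L$ other than its spike. A given entry of the matrix is a spike with probability $\eps/d$. By \eqref{eq:Q}, it stems from $Q$ and exceeds $L$ with probability at most $2^\alpha\eps/d$. Thus
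\[
\PP(E^c)\le C_\alpha\big(kd^{-\alpha/2}+k^2/d\big)\le1/4
\]
under the condition on $d$.

Now apply to column $j$ the increasing map $y\mapsto\min(y,L)+A_j(y-L)_+$, where $\log A_1,\ldots,\log A_d$ are independent and uniform on $[0,B]$. For fixed $A_j$ this changes neither $H^{(\alpha)}$ nor membership in $\mathcal P_\alpha$. Condition on the coupled samples and suppose that $E$ occurs. A column without a spike is the same in both samples. If a column has a spike, with values $y$ and $y'$ in the two samples, then its two transformed versions have total variation distance at most $B^{-1}|\log((y-L)/(y'-L))|$. By dominated convergence as $B\to\infty$, we can choose $B$ such that the laws of the two transformed samples, averaged over the $A_j$, have total variation distance at most $1/2$.

It remains to separate the targets. The vectors $u_h:=v_h/\sqrt d$ satisfy $\|u_h\|^2=5/2$ and $\langle u_1,u_2\rangle=2$. Let $s_h:=(5/2+\beta_h^2)^{1/2}$. Given $h$, one has $\|W\|^2/d=s_h^2+O(1/d)$. Also $\|\E e_J\|=\hs{\E e_Je_J^\top}=d^{-1/2}$. Hence, in Hilbert--Schmidt norm,
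\[
\Sigma^{(\alpha)}=\frac{\E(\|W\|^{\alpha-2}WW^\top)}{\E\|W\|^\alpha}=\frac{s_1^{\alpha-2}u_1u_1^\top+s_2^{\alpha-2}u_2u_2^\top}{s_1^\alpha+s_2^\alpha}+O(d^{-1/2}).
\]
Call the main terms under the two hypotheses $S$ and $S'$; they differ by an exchange of $s_1$ and $s_2$. A common leading eigenvector of $S$ and $S'$ would be a leading eigenvector of $S+S'$, and thus a multiple of $u_1+u_2$. For $\alpha\ne2$ this is not an eigenvector of $S$. Therefore $\lambda_{\max}(S)+\lambda_{\max}(S')-\lambda_{\max}(S+S')$ is positive, and it depends only on $\alpha$. Up to $O(d^{-1/2})$, it bounds from below the sum of the two excess risks of any line. This proves (ii).

(iii) Use the same hypotheses with $\alpha=2$. Since $\|u_1-u_2\|=1$, the function $\varphi(\theta):=\langle\theta,u_1-u_2\rangle$ is admissible in the definition of $\dbl$. We have
\[
\int\varphi\,dH=\frac{s_1-s_2}{2(s_1^2+s_2^2)}+O(d^{-1/2}),
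\]
and the main term has opposite signs under the two hypotheses.
\end{proof}

Finally, choosing $\alpha=2$ is not enough by itself. The usual procedure selects the $k$ vectors $\hat Z_i$ with the largest norms, breaking ties arbitrarily, and averages $\hat Z_i\hat Z_i^\top/\|\hat Z_i\|^2$ over them. Let $\check\Sigma$ be the resulting matrix and $\check V$ the span of a leading eigenvector.

\begin{proposition}\label{prop:plugin}
There is $c>0$ with the following property. For every sufficiently large even $d$ and $k=5d$, there is a distribution on $\R^d$ with continuous margins that satisfies \eqref{eq:rv}, has $\lambda_1-\lambda_2\ge c$, and for which
\[
\liminf_{n\to\infty}\PP\big\{R_\infty(\check V)-R_\infty(V^*)\ge c\big\}\ge3/4 .
\]
\end{proposition}

Here $b\to0$ as $n\to\infty$, so the excess risk of $\hat V$ is of order $1/k$ by Corollary~\ref{cor:risk}. Repeating all coordinates equally often gives the same example, with the same $k$, in any dimension that is a multiple of $d$.

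\section{Appendix: Details of the proof of Proposition \ref{prop:plugin}}

We choose a small $\delta\in(0,1/4)$, then a large $d$, and let $n\to\infty$. The constants below do not depend on $\delta$. Put $\delta_j:=\delta$ on $I_1$ and $\delta_j:=2\delta$ on $I_2$. An observation is of type A or B with probability $1/2$ each, and
\[
W_j:=\delta\un\{j\in I_1\}+d(1-\delta_j)\un\{j=J\}\quad\text{(type A)},\qquad W_j:=2\delta\un\{j\in I_2\}\quad\text{(type B)},
\]
where $J$ is uniform on $\{1,\ldots,d\}$. With an independent $T$ uniform on $(0,1)$, let $X^j:=W_j/T$ if $W_j>0$ and $X^j:=-T$ otherwise.

Since $\E W_j=1/2$ and $W_j\le d$, we have $\PP\{X^j>y\}=1/(2y)$ for $y\ge d$. So $Y$ differs from $((2W_j/T)^{1/2})_j$ by a bounded vector. Hence \eqref{eq:rv} holds, and with $f_h:=(2/d)^{1/2}\un_{I_h}$
\begin{equation}\label{eq:Sex}
\Sigma=\frac2d\E\big(\sqrt W\sqrt W^{\,\top}\big)=\frac\delta2f_1f_1^\top+\delta f_2f_2^\top+O(d^{-1/2}).
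\end{equation}
Let $\Gamma_i:=nT_i/2$. For each type, the points $\Gamma_i$ have intensity 1 on $(0,n/2)$. If $W_{ij}>0$ and $\Gamma_i/W_{ij}\le n/(2d)$, then $\xi_{ij}=\Gamma_i/W_{ij}$; otherwise $\xi_{ij}\ge n/(2d)$.

The procedure selects the $k$ largest values of $s_i:=\sum_j1/r_{ij}$ and uses the angles $\theta_i:=((s_ir_{ij})^{-1/2})_j$. With probability tending to 1, there are at least $n/3$ observations of each type. We work on this event, on which the coordinates with $W_{ij}=0$ contribute at most $3d/n$ to $s_i$.

\emph{(a) All observations with $s_i\ge1$ are selected.} Order the observations of one type by increasing $\Gamma_i$. The $\nu$th of them has rank at least $\nu$ in every column with $W_{ij}>0$, except possibly in column $J_i$ for type A. So if $\nu>2d$, then $s_i\le\frac14+\frac12+3d/n<1$, unless the observation is of type A with $r_{iJ_i}=1$. The latter happens at most $d$ times. Hence at most $2d+2d+d=k$ observations have $s_i\ge1$.

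\emph{(b) With probability at least $0.94$, all selected observations have $s_i\ge10^{-3}$.} With probability close to 1, at least $9d$ observations of type A have $\Gamma_i\le10d$. For them $\xi_{iJ_i}\le20$. By \eqref{eq:bin} and Markov's inequality, the expected number of such observations with $r_{iJ_i}>1000$ is at most $0.21d$. This number exceeds $4d$ with probability less than $0.053$. Otherwise at least $5d=k$ observations have $s_i\ge10^{-3}$.

\emph{(c) The direction $f_2$ receives weight $O(\delta)$.} For type B, $s_i\ge10^{-3}$ requires $\sum_{j\in I_2}1/r_{ij}\ge10^{-3}/2$. By the last bound in \eqref{eq:bin} with $s=2$, the probability of this given $X_i$ is at most $C\min(1,(\delta d/\Gamma_i)^2)+Cd^4/n^2$. Integration over $\Gamma_i$ and Markov's inequality show that, with probability at least $0.95$, there are at most $C\delta d$ such observations. On the event in (b), a selected observation of type A has $\langle\theta_i,f_2\rangle\le(2/d)^{1/2}+(3000d/n)^{1/2}\le\sqrt\delta$. On both events, $f_2^\top\check\Sigma f_2\le C\delta$.

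\emph{(d) The direction $f_1$ receives weight at least $c\delta\log(1/\delta)$.} Consider the observations of type A with $\delta d\le\Gamma_i\le\sqrt\delta d$. Call such an observation regular if $r_{iJ_i}=1$ and $\Gamma_i/(2\delta)\le r_{ij}\le2\Gamma_i/\delta$ for all $j\in I_1\setminus\{J_i\}$. Given $X_i$, the first condition fails with probability at most $\xi_{iJ_i}\le2\sqrt\delta$. By Chernoff's inequality, the second fails with probability at most $2de^{-cd}\le\sqrt\delta$, because $\xi_{ij}=\Gamma_i/\delta\ge d$. A regular observation has $1\le s_i\le3$. It is thus selected, and $\langle\theta_i,f_1\rangle^2\ge\delta d/(12\Gamma_i)$.

The sum of $1/\Gamma_i$ over all observations under consideration has mean $\ell:=\frac12\log(1/\delta)$ and variance at most $1/(\delta d)$. The sum over the irregular ones has mean at most $3\sqrt\delta\,\ell$. So the sum over the regular ones is at least $\ell/2$ with probability at least $0.95$, and then $f_1^\top\check\Sigma f_1\ge\delta\ell/120$.

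With probability at least $3/4$ all these events occur. A unit leading eigenvector $v$ of the positive semidefinite matrix $\check\Sigma$ then satisfies
\[
\langle v,f_2\rangle^2\le\frac{f_2^\top\check\Sigma f_2}{\lambda_{\max}(\check\Sigma)}\le\frac{f_2^\top\check\Sigma f_2}{f_1^\top\check\Sigma f_1}\le\frac C\ell\le\frac12,
\]
provided $\delta$ was chosen small enough. By \eqref{eq:Sex}, $v^\top\Sigma v\le3\delta/4+O(d^{-1/2})$, whereas $\lambda_1=\delta+O(d^{-1/2})$ and $\lambda_2=\delta/2+O(d^{-1/2})$. The proposition follows with $c=\delta/5$.\qed

\begin{thebibliography}{99}\small
\bibitem[Boedihardjo(2024)]{B24} Boedihardjo, M.~T. (2024). Sharp bounds for max-sliced Wasserstein distances. arXiv:2403.00666.
\bibitem[Boucheron et~al.(2013)]{BLM13} Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem[Boucheron and Thomas(2012)]{BT12} Boucheron, S. and Thomas, M. (2012). Concentration inequalities for order statistics. \emph{Electron. Commun. Probab.} 17.
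\bibitem[Boulin and B\"ucher(2026)]{BB26} Boulin, A. and B\"ucher, A. (2026). Dimension reduction in multivariate extremes via latent linear factor models. arXiv:2602.23143.
\bibitem[B\"ucher et~al.(2026)]{BCEV26} B\"ucher, A., Choi, Y., Effertz, K., and Volgushev, S. (2026). Empirical tail dependence functions in high dimensions: uniform linearizations and inference. arXiv:2604.00585.
\bibitem[Cl\'emen\c{c}on et~al.(2024)]{CHS24} Cl\'emen\c{c}on, S., Huet, N., and Sabourin, A. (2024). Regular variation in Hilbert spaces and principal component analysis for functional extremes. \emph{Stochastic Process. Appl.} 174.
\bibitem[Cl\'emen\c{c}on et~al.(2023)]{CJLSS23} Cl\'emen\c{c}on, S., Jalalzai, H., Lhaut, S., Sabourin, A., and Segers, J. (2023). Concentration bounds for the empirical angular measure with statistical learning applications. \emph{Bernoulli} 29.
\bibitem[Cooley et~al.(2026)]{CSW26} Cooley, D., Sabourin, A., and Wixson, T. (2026). Principal component analysis for multivariate extremes. arXiv:2606.07213.
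\bibitem[Cooley and Thibaud(2019)]{CT19} Cooley, D. and Thibaud, E. (2019). Decompositions of dependence for high-dimensional extremes. \emph{Biometrika} 106.
\bibitem[Drees(2025)]{D25} Drees, H. (2025). Asymptotic behavior of principal component projections for multivariate extremes. arXiv:2503.22296.
\bibitem[Drees and Sabourin(2021)]{DS21} Drees, H. and Sabourin, A. (2021). Principal component analysis for multivariate extremes. \emph{Electron. J. Stat.} 15. arXiv:1906.11043.
\bibitem[Einmahl et~al.(2001)]{EHP01} Einmahl, J.~H.~J., de~Haan, L., and Piterbarg, V.~I. (2001). Nonparametric estimation of the spectral measure of an extreme value distribution. \emph{Ann. Statist.} 29.
\bibitem[Einmahl and Segers(2009)]{ES09} Einmahl, J.~H.~J. and Segers, J. (2009). Maximum empirical likelihood estimation of the spectral measure of an extreme-value distribution. \emph{Ann. Statist.} 37.
\bibitem[Han et~al.(2024)]{HRW24} Han, R., Rush, C., and Wiesel, J. (2024). Max-sliced Wasserstein concentration and uniform ratio bounds of empirical measures on RKHS. arXiv:2405.13153.
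\bibitem[Hardy et~al.(1952)]{HLP52} Hardy, G.~H., Littlewood, J.~E., and P\'olya, G. (1952). \emph{Inequalities}, 2nd edition. Cambridge University Press.
\bibitem[Jan{\ss}en and Wan(2020)]{JW20} Jan{\ss}en, A. and Wan, P. (2020). $k$-means clustering of extremes. \emph{Electron. J. Stat.} 14.
\bibitem[Larsson and Resnick(2012)]{LR12} Larsson, M. and Resnick, S.~I. (2012). Extremal dependence measure and extremogram: the regularly varying case. \emph{Extremes} 15.
\bibitem[Quaini and Zhou(2026)]{QZ26} Quaini, A. and Zhou, C. (2026). Anchored geodesic analysis for multivariate extremes. arXiv:2607.13112.
\bibitem[Tsybakov(2009)]{T09} Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\bibitem[van~der Vaart and Wellner(1996)]{VW96} van~der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\end{thebibliography}

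\end{document}
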